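\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Capa}{cap}

\title{Donsker's theorem conditioned on the local time profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a centred random walk on $\Z$ with finite variance, conditioned on the time it spends at every site, converges after rescaling to Brownian motion conditioned on its local time profile, the process of Warren--Yor and Aldous. For the walk's own profile no further assumption is needed. We also treat prescribed profiles, under additional conditions on the jumps or on the profile. Earlier results concern nearest-neighbour paths, such as contour functions of Cannings trees. With longer jumps there is no tree, and we work instead with uniform Eulerian tours. The main tool is a comparison, valid on every Eulerian multigraph, between the number of crossings made by a uniform tour and the effective conductance.
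\end{abstract}

\tableofcontents

\section{Introduction}

Brownian motion conditioned on its local time profile is a self-interacting process, due to Warren and Yor \cite{WY} and to Aldous \cite{Ald98}. Li, Wang and Zheng \cite{LWZ} recently obtained it as the scaling limit of the contour functions of Cannings trees, which are random trees with prescribed generation sizes. One such contour function is a simple random walk conditioned on its numbers of upcrossings.

Without the conditioning, Brownian motion attracts every centred random walk with finite variance. We ask whether this remains true after conditioning. Donsker's theorem gives no answer, even in the version that includes local times. The time spent at each single site might say more about the path than the limiting profile does, and a prescribed profile may be very unlikely for the walk. The method of \cite{Ald98,LWZ} does not apply either, because a walk that jumps over sites no longer codes a tree.

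We show that universality survives the conditioning (Theorems~\ref{thm:prescribed} and~\ref{thm:typical}). Both results come from a scaling limit for uniform Eulerian tours (Theorem~\ref{thm:tour}). In its proof, Cannings trees reappear as the traces of the tour on coarse grids.

\subsection{Setup and main results}

\subsubsection*{The conditioned walk}
Throughout, $p$ is a probability measure on $\Z\setminus\{0\}$ with mean $0$ and variance $\sigma^2<\infty$, whose support generates $\Z$. The walk $X$ starts at $0$ and jumps from $x$ to $x+z$ at rate $p(z)$. Let $L_t(x)$ be the time spent at $x$ before time $t$, and let $\tau_u=\inf\{t:L_t(0)>u\}$.

Let $\ell_n:\Z\to[0,\infty)$ have as support a long finite interval $V_n\ni0$. The walk \emph{conditioned on $\ell_n$} is $(X(t))_{t\le\tau_{\ell_n(0)}}$ conditioned on $L_{\tau_{\ell_n(0)}}=\ell_n$. This conditioning is elementary: on the event that the range is $V_n$, the local times at the nonzero sites have a continuous positive density (see Lemma~\ref{lem:law}).

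For a path $X$ of finite duration we write $\widetilde X^n(t)=n^{-1}X(n^2t)$, extended by $0$ after its end. Processes converge in $D[0,\infty)$.

\subsubsection*{The limit process}
Let $h_-<0<h_+$. Let $\mu$ be a finite atomless measure with support $[h_-,h_+]$ and total mass $|\mu|$, and let $\varrho:(h_-,h_+)\to\R$ be continuous and strictly increasing. Given independent points $z_1,\dots,z_k$ with law $\mu/|\mu|$, build a random permutation $\pi$ as follows.
\begin{enumerate}
\item Move a level $u$ from $h_+$ down to $0$. When it passes $z_i$, create the one-letter word $i$. Meanwhile, concatenate each ordered pair of existing words at rate $|\mathrm d\varrho(u)|$.
\item Independently, do the same from $h_-$ up to $0$.
\item Concatenate all remaining words in uniformly random order, obtaining $\pi(1)\cdots\pi(k)$.
\end{enumerate}
We denote by $W^{\mu,\varrho}$ a continuous process, vanishing after time $|\mu|$, such that
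\begin{equation}\label{eq:sample}
\big(W^{\mu,\varrho}(U_{(i)})\big)_{i\le k}\overset d=\big(z_{\pi(i)}\big)_{i\le k}\qquad\text{for all }k\ge1.
\end{equation}
Here the $U_{(i)}$ are the order statistics of $k$ independent uniform points of $[0,|\mu|]$, independent of the process. The law of $W^{\mu,\varrho}$ is unique, because a continuous function is the uniform limit of the step functions built from its ordered samples. Existence is part of our theorems.

A \emph{profile} is a bounded function $\ell$ that is continuous and positive on some bounded interval $(h_-,h_+)\ni0$ and zero elsewhere. We write $W^{\ell,\sigma}$ for $W^{\mu,\varrho}$ with
\[
\mu(\mathrm du)=\ell(u)\dd u,\qquad \mathrm d\varrho(u)=\frac{2\dd u}{\sigma^2\ell(u)}.
\]
Two given words then merge at total rate $4/(\sigma^2\ell)$. On each half-line this is Aldous' description \cite{Ald98} of Brownian motion with variance $\sigma^2$ conditioned to have occupation density $\ell$; see also \cite[Section 2.3]{LWZ}.

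\subsubsection*{Convergence of conditioned walks}
For a prescribed sequence $(\ell_n)$ we assume:
\begin{enumerate}[label=(P)]
\item There is a profile $\ell$ such that $\min V_n/n\to h_-$, $\max V_n/n\to h_+$, and $\ell_n(\lfloor n\,\cdot\rfloor)/n\to\ell$ uniformly on compact subsets of $(h_-,h_+)$. Moreover, $\sup_{n,x}\ell_n(x)/n<\infty$.
\end{enumerate}

\begin{theorem}[Prescribed profiles]\label{thm:prescribed}
Assume \textup{(P)} and at least two of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p$ is symmetric;
\item $p$ has finite support;
\item $\inf_n\min_{x\in V_n}\ell_n(x)/n>0$.
\end{enumerate}
Then, for the walk conditioned on $\ell_n$, we have $\widetilde X^n\overset d\longrightarrow W^{\ell,\sigma}$.
\end{theorem}

For the profile produced by the walk itself, none of (a)--(c) is needed.

\begin{theorem}[Typical profiles]\label{thm:typical}
Stop $X$ at time $\tau_n$, put $\ell_n=L_{\tau_n}$, and let $\mathbf P_n$ be the conditional law of $\widetilde X^n$ given $\ell_n$. Let $\ell$ be the occupation density of a Brownian motion with variance $\sigma^2$, stopped when this density at $0$ exceeds $1$. Then
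\[
\big(\ell_n(\lfloor n\,\cdot\rfloor)/n,\ \mathbf P_n\big)\overset d\longrightarrow\big(\ell,\ \mathbf W^{\ell}\big),
\]
where $\mathbf W^\ell$ is the law of $W^{\ell,\sigma}$ for fixed $\ell$. The topologies are the uniform one and the weak one, respectively. The same holds if one also conditions on the number of jumps from $x$ to $y$ for all $x,y$.
\end{theorem}

\begin{remark}
We do not know how far (a)--(c) can be relaxed in Theorem~\ref{thm:prescribed}. They serve only to show that the conditioned walk has the expected jump counts. Once this is known, finite variance suffices (Proposition~\ref{prop:criterion}).
\end{remark}

\subsubsection*{Uniform Eulerian tours}
An array $N(x,y)$ is \emph{balanced} if $\sum_yN(x,y)=\sum_yN(y,x)$ for all $x$. A \emph{network} is a connected loopless directed multigraph on a finite set $V$, $|V|\ge2$, whose edge multiplicities $N(x,y)$ are balanced. Put $d(x)=\sum_yN(x,y)$. A \emph{tour} is a cyclic ordering of the labelled edges in which each edge starts where the previous one ends.

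Given $\ell:V\to(0,\infty)$, a \emph{timed tour} is a uniform tour in which, independently for each $x$, the time $\ell(x)$ is split among the $d(x)$ visits to $x$ according to the Dirichlet$(1,\dots,1)$ law. Glued together, these visits form the \emph{local time circle} of $x$. A \emph{mark} at $x$ is a uniform point of this circle.

For $S\subset V$, the \emph{$S$-paths} are the pieces of the tour between consecutive visits to $S$. The $\{x\}$-paths are called \emph{excursions from $x$}. For disjoint nonempty $A,B\subset V$, let $K(A,B)$ be the number of $(A\cup B)$-paths going from $A$ to $B$. Define
\[
\Delta g(x)=\sum_yN(x,y)\big(g(x)-g(y)\big),\qquad \Delta^*f(y)=\sum_xN(x,y)\big(f(y)-f(x)\big).
\]
Let $f_{AB}$ equal $0$ on $A$ and $1$ on $B$, with $\Delta^*f_{AB}=0$ elsewhere. Set
\[
\Capa(A,B)=\sum_{y\in B}\Delta^*f_{AB}(y),\qquad R(a,b)=1/\Capa(a,b),\qquad R(a,a)=0.
\]
For symmetric $N$ these are the usual effective conductance and resistance.

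\begin{theorem}[Crossing numbers]\label{thm:cross}
For the uniform tour of any network:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E[1/K(a,b)]\le R(a,b)$ for all $a\ne b$;
\item for all disjoint nonempty $A,B$,
\[
\big|\E K(A,B)-\Capa(A,B)\big|\le\sqrt{8\Lambda\Capa(A,B)},\qquad \Lambda=\sum_{y\notin A\cup B}\sum_xN(x,y)R(x,y)^2.
\]
\end{enumerate}
\end{theorem}

Now let $N_n$ be networks on finite sets $V_n\subset\Z$ containing $0$, with resistances $R_n$ and times $\ell_n:V_n\to(0,\infty)$. We call $(h_-,h_+)$ the \emph{bulk}, and write $nI$ for the set of integers $x$ with $x/n\in I$. Our assumptions are:
\begin{enumerate}[label=(H\arabic*)]
\item $\min V_n/n\to h_-$, $\max V_n/n\to h_+$, and $\mu_n:=n^{-2}\sum_x\ell_n(x)\delta_{x/n}\to\mu$ weakly.
\item There is $\bar p:\Z\to[0,\infty)$ with $\sum_zz^2\bar p(z)<\infty$ such that
\[
\sum_{x,y}\big(N_n(x,y)-n\bar p(y-x)\big)^+(y-x)^2=o(n^2).
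\]
\item For each compact interval $I$ in the bulk there is $M$ such that, for large $n$, we have $nI\subset V_n$ and $R_n(x,y)\le M|x-y|/n$ on $nI$. For $a<b$ in the bulk, $R_n(\lfloor an\rfloor,\lfloor bn\rfloor)\to\varrho(b)-\varrho(a)$.
\end{enumerate}

\begin{theorem}[Eulerian tours]\label{thm:tour}
Assume \textup{(H1)--(H3)}, and let $X$ be the timed tour of $N_n$ started from a mark at $0$. Then $\widetilde X^n\overset d\longrightarrow W^{\mu,\varrho}$. If $\ell_n(x)$ is the degree of $x$, the same holds for the uniform tour run at one step per unit time from a uniformly chosen visit to $0$.
\end{theorem}

A closed path of any Markov chain, conditioned on its transition counts, is a uniform tour. So Theorem~\ref{thm:tour} needs neither reversibility nor translation invariance.

\subsection{Related works}

\subsubsection*{Conditioning on local times}
In the continuum, the conditioned process and its loop soup variants are studied in \cite{WY,Ald98,War,AHS,Dre}. Conditional laws given the occupation field on discrete graphs are described in \cite{ST,LST19,LZ}. The scaling limits that we know of, namely \cite{Ald98,LST21,LWZ}, all concern nearest-neighbour paths. The closest is \cite{LWZ}. We keep its plan, which goes back to \cite{Ald93}: prove tightness by showing that long crossings are few and carry positive mass, then identify the limit through Kingman's coalescent. In \cite{LWZ} both steps use the independence of generations, which has no analogue here.

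\subsubsection*{Eulerian tours and electrical networks}
The link between local times and Eulerian tours through the BEST theorem (Lemma~\ref{lem:law}) is known; see Ding \cite{Ding} and Le Jan \cite{LeJ}. The potential theory in Section~\ref{sec:res} is standard; see \cite{GL}. The Laplacian solvers of \cite{KS,CKK} rest on the idea that random rewiring at a vertex imitates Gaussian elimination. This idea motivated Theorem~\ref{thm:cross}, although in a uniform tour the rewirings at different vertices are dependent. In Section~\ref{sec:walks} we borrow two further devices: moving the endpoint of an open path, as in worm algorithms, and balancing a matrix by an exponential tilt, as in Donsker--Varadhan theory.

\subsection{Proof outline}

Given its jump counts, the conditioned walk is a timed tour. The symmetry that we use is that the excursions of a tour from any one vertex occur in uniform cyclic order. It makes the probability of reaching $B$ before $A$ almost harmonic. The error comes only from excursions that reach $A\cup B$, and the BEST theorem bounds it by a resistance. This gives Theorem~\ref{thm:cross}.

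The two parts of that theorem bound $\E K$ and $\E[1/K]$ from above by nearly reciprocal numbers. Hence the number of crossings of a short macroscopic interval is concentrated near its conductance.

We next show that, with high probability, no macroscopic crossing misses a given site. This has two consequences.
\begin{enumerate}
\item Each crossing takes a positive fraction of the local time at most sites on its way, which gives tightness.
\item The trace of the tour on a fixed grid is a nearest-neighbour tour. On each side of $0$ it codes a Cannings tree whose generation sizes are crossing numbers. Its genealogy is therefore close to Kingman's coalescent, with the resistance as clock.
\end{enumerate}
It then remains to check (H2) and (H3) for the random jump counts of the conditioned walk.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts on networks and tours. Theorem~\ref{thm:cross} is proved in Section~\ref{sec:cross}, tightness in Section~\ref{sec:tight}, and Theorem~\ref{thm:tour} in Section~\ref{sec:tour}. Section~\ref{sec:walks} contains the proofs of Theorems~\ref{thm:prescribed} and~\ref{thm:typical}. Constants $c,C>0$ do not depend on $n$ and may change from line to line.

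\section{Preliminaries}\label{sec:prelim}

\subsection{Resistance and capacity}\label{sec:res}

Fix a network $N$. By balance, $\Delta^*$ is the transpose of $\Delta$. Put
\[
\cE(f,g)=\sum_xf(x)\Delta g(x)=\sum_{x,y}N(x,y)\big(f(y)-f(x)\big)g(y).
\]
The maximum principle gives $0\le f_{AB}\le1$. Hence $\Delta^*f_{AB}$ is nonnegative on $B$ and nonpositive on $A$, with total masses $\pm\Capa(A,B)$. Also,
\begin{equation}\label{eq:energy}
\Capa(A,B)=\cE(f_{AB},f_{AB})=\frac12\sum_{x,y}N(x,y)\big(f_{AB}(y)-f_{AB}(x)\big)^2.
\end{equation}
For $a\neq b$, let $g_{ab}$ solve $\Delta g_{ab}=\delta_b-\delta_a$ with $g_{ab}(a)=0$. Thus
\begin{equation}\label{eq:green}
\cE(f,g_{ab})=f(b)-f(a)\qquad\text{for every }f.
\end{equation}
Let $F_S=F_S(N)$ be the number of spanning forests directed towards $S$. By the matrix-tree theorem \cite[Section 5.6]{Sta}, it is the determinant of $\Delta$ restricted to $V\setminus S$.

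\begin{lemma}\label{lem:res}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g_{ab}(b)=R(a,b)=F_{\{a,b\}}/F_{\{a\}}$, and $|g_{ab}(y)-g_{ab}(x)|\le R(x,y)$ for all $x,y$.
\item $R$ is a metric, and $R(x,y)\le2/(N(x,y)+N(y,x))$.
\item If $a\in A$ and $b\in B$, then $(\min_Bg_{ab}-\max_Ag_{ab})\Capa(A,B)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta^*f_{xy}=(\delta_y-\delta_x)/R(x,y)$, taking $f=f_{xy}$ in \eqref{eq:green} gives
\[
g_{ab}(y)-g_{ab}(x)=R(x,y)\big(f_{xy}(b)-f_{xy}(a)\big).
\]
With Cramer's rule, this proves (i). The triangle inequality follows from (i). Symmetry and the bound in (ii) follow from \eqref{eq:energy}. For (iii), write $1=\cE(f_{AB},g_{ab})=\sum_yg_{ab}(y)\Delta^*f_{AB}(y)$.
\end{proof}

\subsection{Tours and their traces}

The BEST theorem \cite[Section 5.6]{Sta} states that a connected balanced multigraph has
\begin{equation}\label{eq:best}
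F_{\{a\}}\prod_x(d(x)-1)!
\end{equation}
tours, for any vertex $a$. Loops are allowed here and count towards $d$.

\begin{lemma}\label{lem:trace}
Let $S\subset V$ be nonempty. Condition a timed tour on the set of its $S$-paths, together with the durations of their interior visits and any marks outside $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $S=\{x\}$, the excursions are attached to independent uniform points of the local time circle of $x$.
\item If $|S|\ge2$, the path observed only while it is in $S$ is a timed tour of the \emph{trace network}, whose edges are the $S$-paths with distinct endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Tours with a given set of $S$-paths correspond bijectively to tours of the multigraph on $S$ having these paths as edges. The durations at $S$ are independent of the conditioning. So we obtain a timed tour of this multigraph, which may have loops.

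A uniform cyclic order with independent Dirichlet spacings is the configuration of independent uniform points on a circle. This gives (i). For the same reason, inserting a loop at a mark of a timed tour produces a timed tour of the multigraph with that loop added. Removing the loops one at a time gives (ii).
\end{proof}

\subsection{The conditioned walk as a timed tour}

Let $\ell_n$ have finite support $V\ni0$, with $|V|\ge2$. Put
\[
J(x,y)=p(y-x)\sqrt{\ell_n(x)\ell_n(y)},
\]
and let $N(x,y)$ be the number of jumps of the walk from $x$ to $y$.

\begin{lemma}\label{lem:law}
Given $L_{\tau_{\ell_n(0)}}=\ell_n$, the law of $N$ is proportional to
\begin{equation}\label{eq:law}
F_{\{0\}}(N)\prod_{x,y}\frac{J(x,y)^{N(x,y)}}{N(x,y)!}
\end{equation}
on balanced arrays on $V$. Given also $N$, the walk is the timed tour of $N$ started from a mark at $0$.
\end{lemma}

\begin{proof}
The joint density of the sequence of sites and the holding times is
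\[
e^{-\sum_x\ell_n(x)}\prod_{x,y}p(y-x)^{N(x,y)}.
\]
So, given $N$ and $\ell_n$, the sequence is uniform, and the holding times at each site are uniform on a simplex. There are $d(0)+1$ holding times at $0$, which is what one gets by cutting a timed tour at a mark. This proves the second claim.

The simplices have total volume
\[
\frac{\ell_n(0)^{d(0)}}{d(0)!}\prod_{x\ne0}\frac{\ell_n(x)^{d(x)-1}}{(d(x)-1)!}.
\]
By \eqref{eq:best}, the number of sequences is $d(0)F_{\{0\}}\prod_x(d(x)-1)!/\prod_{x,y}N(x,y)!$. Multiply the three quantities and use $\prod_x\ell_n(x)^{d(x)}=\prod_{x,y}(\ell_n(x)\ell_n(y))^{N(x,y)/2}$.
\end{proof}

\section{Crossing numbers}\label{sec:cross}

In this section we prove Theorem~\ref{thm:cross}.

\subsection{The reciprocal of the crossing number}

\begin{proof}[Proof of Theorem~\ref{thm:cross}(i)]
Let $S=\{a,b\}$. Let $\mathcal D$ be the set of partitions of the edges into trails that start and end in $S$ and do not visit $S$ in between. If $a$ and $b$ are glued together, the resulting multigraph has $|\mathcal D|\,(d(a)+d(b)-1)!$ tours. Comparing with \eqref{eq:best} gives
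\[
|\mathcal D|=F_S\prod_{x\notin S}(d(x)-1)!.
\]
By \eqref{eq:best} again, an element of $\mathcal D$ with $K$ trails from $a$ to $b$ is the set of $S$-paths of exactly $K\,(d(a)-1)!\,(d(b)-1)!$ tours of $N$. Therefore
\[
\E\frac1{K(a,b)}\le\frac{|\mathcal D|\,(d(a)-1)!\,(d(b)-1)!}{F_{\{a\}}\prod_x(d(x)-1)!}=\frac{F_{\{a,b\}}}{F_{\{a\}}}=R(a,b).\qedhere
\]
\end{proof}

\subsection{The mean of the crossing number}

Fix a nonempty $S\subset V$. For $y\notin S$, call an excursion from $y$ \emph{long} if it visits $S$. Let $\nu_y\ge1$ be the number of long excursions from $y$. For an edge $e$ with head $y$, let $\lambda_e$ be the indicator that $e$ is the last edge of a long excursion from $y$.

\begin{lemma}\label{lem:long}
If $e$ goes from $x$ to $y\notin S$, then $\E[\lambda_e/\nu_y]\le2R(x,y)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cross}(ii) assuming Lemma~\ref{lem:long}]
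Take $S=A\cup B$ and $f=f_{AB}$. For an edge $e$ from $x$ to $y$, write $\nabla_ef=f(y)-f(x)$. Let $\xi_e$ be the indicator that the $S$-path containing $e$ ends in $B$. Summing $\nabla_ef$ along each $S$-path gives
\begin{equation}\label{eq:Ksum}
K(A,B)=\sum_e\xi_e\,\nabla_ef.
\end{equation}
Edges with head in $A$ contribute $0$. Edges with head in $B$ contribute $\Capa(A,B)$.

Fix $y\notin S$ and condition on the set of excursions from $y$. Say that a long excursion has type $1$ if its first vertex in $S$ lies in $B$, and type $0$ otherwise. Let $\bar\xi_y$ be the average type. If $e$ has head $y$, then $\xi_e$ is the type of the first long excursion after $e$ in the cyclic order.

By Lemma~\ref{lem:trace}, this excursion is uniform among all long excursions if $\lambda_e=0$ or $\nu_y=1$. Otherwise it is uniform among the $\nu_y-1$ long excursions that do not contain $e$. Deleting one of $\nu_y$ numbers in $\{0,1\}$ changes their average by at most $1/\nu_y$. Hence
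\[
|\E\xi_e-\E\bar\xi_y|\le\E[\lambda_e/\nu_y]\le2R(x,y).
\]
The sum of $\nabla_ef$ over the edges with head $y$ is $\Delta^*f(y)=0$. So the terms $\E\bar\xi_y$ cancel in \eqref{eq:Ksum}, and
\[
|\E K(A,B)-\Capa(A,B)|\le2\sum_{y\notin S}\sum_xN(x,y)\,|f(y)-f(x)|\,R(x,y).
\]
The Cauchy--Schwarz inequality and \eqref{eq:energy} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
If $x\in S$, then $\nu_y\ge K(x,y)$ and Theorem~\ref{thm:cross}(i) applies.

Otherwise put $U=S\cup\{x,y\}$ and condition on the set of $U$-paths. Let $s$ be the number of them going from $x$ to $y$; the edge $e$ is one of these. Let $t$ be the number going from $S$ to $y$.

Permuting the $s$ paths from $x$ to $y$ preserves the conditional law of the tour. It also preserves the sequence of visits to $U$, and hence $\nu_y$. At most $\nu_y$ of these $s$ paths end a long excursion. So the conditional expectation of $\lambda_e/\nu_y$ is at most $1/s$. It is also at most $1/t$, since $\nu_y\ge t$. Thus it is at most $2/(s+t)$.

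Every $\{x,y\}$-path from $x$ to $y$ ends with one of the $s+t$ paths above, so $s+t\ge K(x,y)$. We conclude by Theorem~\ref{thm:cross}(i).
\end{proof}

\section{Tightness}\label{sec:tight}

In this section and the next we assume (H1)--(H3).

\begin{theorem}\label{thm:tight}
The sequence $(\widetilde X^n)$ is tight, and its subsequential limits are continuous.
\end{theorem}

Put $\kappa(q)=\sum_{|z|>q}z^2\bar p(z)$. By (H2), for any sets $Y_n\subset\Z$ and any $q\ge0$,
\begin{equation}\label{eq:tail}
\sum_{y\in Y_n}\ \sum_{x:|x-y|>q}N_n(x,y)(y-x)^2\le n|Y_n|\kappa(q)+o(n^2).
\end{equation}
Also, the longest edge has length $\eps_nn$ with $\eps_n\to0$. Indeed, $n\bar p(z)\to0$ uniformly over $|z|\ge\eps n$, so one edge of that length would contribute at least $\eps^2n^2/2$ to the sum in (H2).

\subsection{Crossings of an interval}

Let $a<b$ lie in the bulk, and let $a_n,b_n$ be integers with $a_n/n\to a$ and $b_n/n\to b$. Put
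\[
A=\{x\in V_n:x\le a_n\},\qquad B=\{x\in V_n:x\ge b_n\},\qquad r=\varrho(b)-\varrho(a).
\]
By (H3), $R_n(a_n,b_n)\to r$.

\begin{proposition}\label{prop:lln}
For each compact interval $I$ in the bulk there is $C$ such that, whenever $a,b\in I$,
\begin{align}
\limsup_n\E K(A,B)&\le\frac1r+C\sqrt{\frac{b-a}r},\label{eq:meanK}\\
\limsup_n\E\Big|\frac1{K(a_n,b_n)}-r\Big|&\le Cr\big(r(b-a)\big)^{1/4}.\label{eq:lln}
\end{align}
\end{proposition}

\begin{proof}
Let $M$ be the constant of (H3) for a compact neighbourhood of $I$, and let $g=g_{a_nb_n}$. The function $g$ is harmonic at every $x<a_n-\eps_nn$, and all edges leaving such an $x$ end in $A$. So the maximum of $g$ on $A$ is attained in $[a_n-\eps_nn,a_n]$. By Lemma~\ref{lem:res}(i), it is at most $M\eps_n$. In the same way, $\min_Bg\ge R_n(a_n,b_n)-M\eps_n$.

Lemma~\ref{lem:res}(iii) now gives $\limsup\Capa(A,B)\le1/r$. By (H3) and \eqref{eq:tail}, $\limsup\Lambda\le M^2(b-a)\kappa(0)$. Thus \eqref{eq:meanK} follows from Theorem~\ref{thm:cross}(ii).

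Let $u=rK(a_n,b_n)$. Since $K(a_n,b_n)\le K(A,B)$, we have $\limsup\E u\le1+C\sqrt{r(b-a)}$. By Theorem~\ref{thm:cross}(i), $\limsup\E u^{-1}\le1$. Finally, the Cauchy--Schwarz inequality gives
\[
\E|u^{-1}-1|\le\big(\E[u+u^{-1}-2]\big)^{1/2}\big(\E u^{-1}\big)^{1/2},
\]
which yields \eqref{eq:lln}.
\end{proof}

Let $S=A\cup B$. A \emph{crossing} is an $S$-path from $A$ to $B$ or from $B$ to $A$. Let $\beta_n(x)$ be the smallest fraction of $\ell_n(x)$ that a crossing spends at $x$. In particular, $\beta_n(x)=0$ if some crossing misses $x$.

\begin{proposition}\label{prop:skip}
For every compact interval $I\subset(a,b)$,
\[
\lim_{\theta\downarrow0}\ \limsup_n\ \max_{x\in nI}\ \Pp(\beta_n(x)<\theta)=0.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:tight} assuming Proposition~\ref{prop:skip}}

Let $I$ be the middle third of $[a,b]$, and let $\eta>0$. By Proposition~\ref{prop:skip} and Markov's inequality, there is $\theta>0$ with the following property. For large $n$, with probability at least $1-\eta$, the sites $x\in nI$ with $\beta_n(x)\ge\theta$ carry at least half of the mass $\mu_n(I)$. On this event every crossing lasts at least $\theta\mu_n(I)n^2/2$. Note that $\mu_n(I)\to\mu(I)>0$.

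Given $\eps>0$, choose points $u_1<\dots<u_j$ in the bulk that cut $[h_-,h_+]$ into pieces shorter than $\eps$. For large $n$, if $|\widetilde X^n(t)-\widetilde X^n(s)|>3\eps$, then the path makes a crossing of some $[u_i,u_{i+1}]$ between the two times. Applying the previous paragraph to these finitely many intervals gives
\[
\lim_{\delta\downarrow0}\limsup_n\Pp\Big(\sup_{|t-s|\le\delta}|\widetilde X^n(t)-\widetilde X^n(s)|>3\eps\Big)=0.
\]
The processes are uniformly bounded, so the theorem follows.\qed

\subsection{Proof of Proposition~\ref{prop:skip}}

It suffices to consider an arbitrary sequence $x=x_n\in nI$. Let $M$ be the constant of (H3) for a compact neighbourhood of $[a,b]$. Choose $I'=[a',b']\subset(a,b)$ containing $I$ in its interior. Long excursions are defined relative to $S=A\cup B$. For all $y\in nI'$,
\[
\nu_y\le K^*:=K\big(A,V_n\cap[a'n,\infty)\big)+K\big(V_n\cap(-\infty,b'n],B\big).
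\]
By \eqref{eq:meanK}, $\E K^*$ is bounded. Fix $\eta>0$, and choose $m$ such that the event $G=\{K^*\le m\}$ has probability at least $1-\eta$ for large $n$.

Let $Y$ be the set of integers within distance $\delta n$ of $x$, where $\delta$ is so small that $Y\subset nI'$. Call $y\in Y$ \emph{bad} if some $S$-path visits $y$ but not $x$.

\medskip\noindent\emph{Step 1: few sites are bad.}
Let $y\in Y\setminus\{x\}$, and condition on the set of excursions from $y$. Let $t\ge K(x,y)$ be the number of those that visit $S\cup\{x\}$. If $y$ is bad, then in the cyclic order of these $t$ excursions some long one is immediately followed by a long one.

For $t\ge2$, this has probability at most $\nu_y(\nu_y-1)/(t-1)\le\nu_y^2/t$. The bound $\nu_y^2/t$ is trivial for $t=1$. By Theorem~\ref{thm:cross}(i),
\[
\Pp(\{y\text{ is bad}\}\cap G)\le m^2R_n(x,y)\le m^2M\delta.
\]
So, for large $n$, the number $D$ of bad sites satisfies $\E[D;G]\le3m^2M\delta^2n$.

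\medskip\noindent\emph{Step 2: no crossing misses $x$.}
Suppose that a crossing from $A$ to $B$ misses $x$. Consider the edges by which it reaches a new maximum lying in $Y$. They have three properties:
\begin{itemize}
\item their heads are distinct bad sites;
\item their lengths $|e|$ add up to at least $\delta n$ for large $n$, because all edges have length $o(n)$;
\item each has $\lambda_e=1$, because its head has not been visited since the crossing left $A$.
\end{itemize}
For a crossing from $B$ to $A$, use new minima instead. In both cases, on $G$ and for any $q\ge1$,
\[
\delta n\le qD+m\sum_{y\in Y}\ \sum_{\substack{e\text{ with head }y\\|e|>q}}|e|\,\frac{\lambda_e}{\nu_y}.
\]
By Lemma~\ref{lem:long}, (H3) and \eqref{eq:tail}, the double sum has expectation at most $2M(2\delta\kappa(q)+o(1))n$. Markov's inequality therefore gives
\[
\limsup_n\Pp(\{\text{some crossing misses }x\}\cap G)\le3qm^2M\delta+4mM\kappa(q).
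\]
Let $\delta\to0$ and then $q\to\infty$. The left side is thus zero.

\medskip\noindent\emph{Step 3: the time spent at $x$.}
A crossing that visits $x$ occupies the whole arc of the local time circle of $x$ between two consecutive long excursions. By Lemma~\ref{lem:trace}(i), given the excursions, some such arc has relative length less than $\theta$ with probability at most $\nu_x^2\theta$. Altogether,
\[
\limsup_n\Pp(\beta_n(x)<\theta)\le\eta+m^2\theta.
\]
Let $\theta\to0$ and then $\eta\to0$.\qed

\section{Proof of Theorem~\ref{thm:tour}}\label{sec:tour}

It remains to identify the limit, which we do through the order of finitely many marks.

\begin{proposition}\label{prop:order}
Let $z_1,\dots,z_k$ be distinct nonzero points of the bulk, and let $z_i^n$ be integers with $z_i^n/n\to z_i$. Put independent marks at $z_1^n,\dots,z_k^n$. The order in which the tour, started from a mark at $0$, visits these marks converges in law to the permutation $\pi$ built from $z_1,\dots,z_k$ and $\varrho$.
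\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:tour} assuming Proposition~\ref{prop:order}]
The tour spends the deterministic time $\ell_n(x)$ at $x$. So sampling $k$ uniform times amounts to choosing $k$ independent sites with law proportional to $\ell_n$, and then independent marks at these sites. By (H1), the rescaled sites converge in law to independent points of law $\mu/|\mu|$, which are a.s.\ distinct, nonzero and in the bulk. Hence every subsequential limit in Theorem~\ref{thm:tight} satisfies \eqref{eq:sample}. It also vanishes after time $|\mu|=\lim|\mu_n|$. This proves the first assertion.

Suppose now that $\ell_n(x)=d(x)$. For a run of consecutive visits to $x$, compare their total duration with their number. The largest discrepancy over all runs has expectation $O(\sqrt{d(x)})$, by the usual bound for the uniform empirical process. So the clocks of the timed tour and of the unit-speed tour differ uniformly by a quantity whose expectation is at most
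\[
C\sum_x\sqrt{d(x)}\le C\Big(|V_n|\sum_xd(x)\Big)^{1/2}=O(n^{3/2}).
\]
This is $o(n^2)$. Given the tour, the mark at $0$ lies in a uniformly chosen visit. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Choose a finite increasing grid $(u_i)$ with $u_0=0$. Let it contain $z_1,\dots,z_k$ and stay in the convex hull of $\{0,z_1,\dots,z_k\}$. Choose integers $x_i$ with $x_i/n\to u_i$ and $x_0=0$, so that $S=\{x_i\}$ contains the marked sites. Put $r_i=\varrho(u_i)-\varrho(u_{i-1})$, and take the grid so fine that all $r_i\le1$.

\medskip\noindent\emph{Step 1: reduction to a nearest-neighbour tour.}
Apply Proposition~\ref{prop:skip} with $a_n=x_{i-1}$, $b_n=x_{i+1}$ and $x=x_i$, for each interior index $i$. With probability tending to one, every $S$-path joins equal or neighbouring points of $S$. The trace network then has $K_i=K(x_{i-1},x_i)$ edges in each direction between $x_{i-1}$ and $x_i$, and no other edges.

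Condition on such a trace network. By Lemma~\ref{lem:trace}(ii), the marks are marks on its timed tour. We work with this tour from now on.

\medskip\noindent\emph{Step 2: the coalescent.}
For $i\ge1$, the tour makes $K_i$ sojourns in $\{x_i,x_{i+1},\dots\}$. Each sojourn that contains marks gives a word, which lists them in the order visited. Let $\cW_i$ be the set of these words, and define $\cW_{-i}$ symmetrically. Beyond the ends of the grid these sets are empty.

Condition on the marked excursions from $x_i$, where $i\ge1$. They determine $\cW_{i'}$ for all $i'>i$ and all $i'<0$. Call the words of $\cW_{i+1}$ \emph{objects}, and count the mark at $x_i$ as one more object if there is one. Let $j\le k$ be the number of objects.

By Lemma~\ref{lem:trace}(i), the $j$ objects and the $K_i$ downward excursions from $x_i$ are in uniform cyclic order. The set $\cW_i$ is obtained by concatenating objects that are not separated by a downward excursion. A given object is immediately followed by another given object with probability $1/(K_i+j-1)$. Two different such adjacencies occur together with probability at most $K_i^{-2}$.

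Hence each ordered pair of objects is the only pair concatenated with probability $K_i^{-1}+O_k(K_i^{-2})$. Several concatenations occur with probability $O_k(K_i^{-2})$. The same holds on the negative side. Finally, by Lemma~\ref{lem:trace}(i) at $0$, the words of $\cW_1\cup\cW_{-1}$ are visited in uniform order.

\medskip\noindent\emph{Step 3: comparison with $\pi$.}
In the construction of $\pi$, as the level moves across $[u_{i-1},u_i]$, the two probabilities above are $r_i+O_k(r_i^2)$ and $O_k(r_i^2)$. Note that $K_i^{-2}\le2r_i^2+2|K_i^{-1}-r_i|$. Couple the two constructions one interval at a time. The conditional law of the order is then within total variation distance
\[
C_k\sum_i\big(|K_i^{-1}-r_i|+r_i^2\big)
\]
of the law of $\pi$. By \eqref{eq:lln}, the upper limit of the expectation of this bound is at most
\[
C_k\sum_ir_i\Big(\big(r_i(u_i-u_{i-1})\big)^{1/4}+r_i\Big).
\]
The sum $\sum_ir_i$ does not depend on the grid, so this tends to $0$ with the mesh.
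\end{proof}

\section{Proofs of Theorems~\ref{thm:prescribed} and~\ref{thm:typical}}\label{sec:walks}

Since $p$ is centred and its support generates $\Z$, we can fix a finite subset $\Gamma$ of the support such that both $1$ and $-1$ are sums of elements of $\Gamma$. We use the following fact.
\begin{enumerate}[label=(G)]
\item If $V$ is a long enough interval of integers, any $x,y\in V$ are joined by a directed path in $V$ with at most $C|x-y|$ steps, all in $\Gamma$.
\end{enumerate}
To see this, write $y-x$ as such a sum. As long as steps of both signs remain, one of them keeps the path in $V$. After that, the path moves monotonically to $y$.

\subsection{A criterion in terms of jump counts}

\begin{proposition}\label{prop:criterion}
Let $\ell$ be a profile, and assume \textup{(H1)} with $\mu=\ell(u)\dd u$. Suppose that
\begin{equation}\label{eq:C1}
\sum_{x,y\in\Z}\big|N_n(x,y)-n\ell(x/n)p(y-x)\big|(y-x)^2=o(n^2).
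\end{equation}
Suppose also that for each compact interval $I$ in the bulk there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:C2}
N_n(x,x+z)+N_n(x+z,x)\ge cn\qquad(x\in nI,\ z\in\Gamma).
\end{equation}
Then the rescaled timed tours converge in law to $W^{\ell,\sigma}$.
\end{proposition}

\begin{proof}
Condition (H2) holds with $\bar p=\|\ell\|_\infty p$. The first half of (H3) follows from \eqref{eq:C2}, (G) and Lemma~\ref{lem:res}(ii). It remains to find the limit of $R_n(a_n,b_n)$, where $a_n=\lfloor an\rfloor$ and $b_n=\lfloor bn\rfloor$.

Put $g_n(x/n)=g_{a_nb_n}(x)$ and interpolate linearly. By Lemma~\ref{lem:res}(i), the $g_n$ are uniformly Lipschitz on compact subsets of the bulk, and $g_n(a_n/n)=0$. Along a subsequence, $g_n\to g$ locally uniformly and $g_n'\to g'$ locally in the weak-$*$ sense.

Let $\phi$ be smooth with compact support in the bulk. Apply \eqref{eq:green} to $f(x)=\int_{-\infty}^{x/n}\phi$. By balance, $\sum_{x,y}N_n(x,y)\int_{x/n}^{y/n}g_n\phi=0$. Subtracting this identity gives
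\[
\int_{a_n/n}^{b_n/n}\phi=\sum_{x,y}N_n(x,y)\int_{x/n}^{y/n}\big(g_n(y/n)-g_n(u)\big)\phi(u)\dd u.
\]
All edges have length $o(n)$. So only edges inside a fixed compact part of the bulk contribute, and each integral is $O((y-x)^2/n^2)$. Up to an error $O(\kappa(q))+o(1)$, we may therefore keep only the terms with $|y-x|\le q$. By \eqref{eq:C1}, we may also replace $N_n(x,y)$ by $n\ell(x/n)p(y-x)$ in these terms.

For fixed $z=y-x$, the resulting sum over $x$, divided by $p(z)$, equals
\[
\sum_xn\,\ell(x/n)\phi(x/n)\int_{x/n}^{(x+z)/n}(u-x/n)\,g_n'(u)\dd u+o(1)=\frac{z^2}2\int\ell\phi g_n'+o(1).
\]
Letting $n\to\infty$ and then $q\to\infty$ yields $\int_a^b\phi=\frac{\sigma^2}2\int\ell\phi g'$. So $g'=2/(\sigma^2\ell)$ a.e.\ on $(a,b)$, and
\[
R_n(a_n,b_n)=g_n(b_n/n)-g_n(a_n/n)\longrightarrow\int_a^b\frac{2\dd u}{\sigma^2\ell(u)}.
\]
The limit does not depend on the subsequence. Theorem~\ref{thm:tour} now applies.
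\end{proof}

For random $N_n$, it is enough that \eqref{eq:C1} holds in probability and that, for each $I$, \eqref{eq:C2} holds with probability tending to one. Indeed, every subsequence then has a further subsequence along which both hold almost surely. So the conditional laws given $N_n$ converge in probability.

\subsection{Typical profiles}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
We use Borodin's invariance principle \cite{Bor}. For a centred aperiodic walk on $\Z$ with finite variance, it says that the rescaled walk and its local times converge jointly in law to Brownian motion and its local times. The convergence is uniform in space and on bounded time intervals. It applies to $X$, which is a lazy walk with independent exponential holding times, by the law of large numbers for these times.

Brownian inverse local time is a.s.\ continuous at $1$. So $\ell_n(\lfloor n\,\cdot\rfloor)/n$ and the rescaled endpoints of the range converge jointly in law to $\ell$ and the endpoints $h_\pm$ of the Brownian range. By the Ray--Knight theorem, $\ell$ is a.s.\ a profile on $(h_-,h_+)$. Realize this convergence almost surely, and sample the jump counts $N_n$ conditionally on $\ell_n$. Then (H1) holds.

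Counting measure is invariant for the recurrent walk $X$, so $\E\ell_n(x)=n$ for all $x$. The variable $N_n(x,x+z)-p(z)\ell_n(x)$ is a compensated counting process evaluated at time $\tau_n$. It is centred, with variance $np(z)$. Thus, by dominated convergence, for each $C$,
\[
\sum_{|x|\le Cn}\sum_zz^2\,\E\big|N_n(x,x+z)-p(z)\ell_n(x)\big|\le(2Cn+1)\sum_zz^2\min\big(\sqrt{np(z)},\,2np(z)\big)=o(n^2).
\]
Together with the convergence of $\ell_n$ and of the range, this gives \eqref{eq:C1} in probability.

We can also write $N_n(x,x+z)=\mathcal P_{x,z}(p(z)\ell_n(x))$, where the $\mathcal P_{x,z}$ are unit Poisson processes. With probability tending to one, $\mathcal P_{x,z}(t)\ge t/2$ for all $t\ge\sqrt n$, $|x|\le n^2$ and $z\in\Gamma$. This gives \eqref{eq:C2}, with $c$ depending on $\ell$.

By Lemma~\ref{lem:law} and Proposition~\ref{prop:criterion}, the conditional law of $\widetilde X^n$ given $(\ell_n,N_n)$ converges in probability to $\mathbf W^\ell$. Averaging over $N_n$ gives the same for $\mathbf P_n$.
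\end{proof}

\subsection{Prescribed profiles: symmetric jumps}

From now on we assume (P). It implies (H1) and, by dominated convergence,
\begin{equation}\label{eq:Jclose}
\sum_{x,y\in\Z}\big|J(x,y)-n\ell(x/n)p(y-x)\big|(y-x)^2=o(n^2).
\end{equation}
So it suffices to prove, under the law \eqref{eq:law}, that \eqref{eq:C2} holds with probability tending to one and that
\begin{equation}\label{eq:goal}
\sum_{x,y}|N(x,y)-J(x,y)|(y-x)^2=o(n^2)\qquad\text{in probability}.
\end{equation}

In this subsection $p$ is symmetric. Fix $v\in V_n$ and put
\[
w(N)=F_{\{v\}}(N)\prod_{x,y}\frac{J(x,y)^{N(x,y)}}{N(x,y)!}.
\]
For $u\in V_n$, consider the arrays whose out-degree minus in-degree equals $\delta_u-\delta_v$. Let $Z_u>0$ be their total weight, and let $\Pp_u=w/Z_u$ on this set. By \eqref{eq:best}, $F_{\{v\}}=F_{\{0\}}$ on balanced arrays, so $\Pp_v$ is the law \eqref{eq:law}.

The polynomial $F_{\{v\}}$ is increasing in $N$ and does not involve the edges leaving $v$. Add an edge from $v$ to $u$ and apply \eqref{eq:best}. This shows that $\Pp_u$ is the law of the jump counts of a path $\omega$ from $u$ to $v$ that visits all of $V_n$, chosen with weight
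\begin{equation}\label{eq:pathweight}
\prod_iJ(\omega_i,\omega_{i+1})\Big/\prod_x(m_x-1)!,
\end{equation}
where $m_x$ is the number of visits to $x$.

\begin{lemma}\label{lem:edge}
Let $J=J(x,y)>0$. Put $s_+=N(x,y)$, $s_-=N(y,x)$ and $s=s_++s_-$. For every $u$ and every $\eps\in(0,1)$,
\[
\E_us_+\le J+4,\qquad \Pp_u\big(s\le2(1-\eps)J\big)\le C_\eps e^{-c_\eps J},\qquad \E_u|s_+-J|\le\eps J+C_\eps.
\]
The constants depend only on $\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed} for symmetric $p$, assuming Lemma~\ref{lem:edge}]
The second bound with $\eps=1/2$ and a union bound give \eqref{eq:C2}. Since $J\le Cn$, the third bound shows that the terms of \eqref{eq:goal} with $|y-x|\le q$ have total expectation $o(n^2)$, for each fixed $q$. This settles the case where (a) and (b) hold.

Assume (a) and (c). We need to control the long jumps. Removing one edge from $v$ to $u$ leaves $F_{\{v\}}$ unchanged, so
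\[
\E_vN(v,u)=J(v,u)\,Z_u/Z_v.
\]
Adding an edge from $x$ to $y$ maps the arrays counted by $Z_y$ to arrays counted by $Z_x$, and does not decrease $F_{\{v\}}$. Therefore
\[
J(x,y)Z_y\le Z_x\,\E_xN(x,y)\le Z_x\big(J(x,y)+4\big).
\]
By (c), this gives $Z_y\le(1+C/n)Z_x$ whenever $y-x\in\Gamma$. By (G), $u$ is reached from $v$ in $O(n)$ such steps, so $Z_u\le CZ_v$.

Thus $\E N(v,u)\le Cn\,p(u-v)$ under \eqref{eq:law}, uniformly in $u$ and $v$. The terms of \eqref{eq:goal} with $|y-x|>q$ then have total expectation at most $Cn^2\sum_{|z|>q}z^2p(z)$. Letting $q\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Expand $F_{\{v\}}$ as a sum over spanning trees $T$ directed towards $v$. This represents $N$ as $T+N'$. Given $T$, the array $N'$ consists of independent Poisson variables with means $J(\cdot,\cdot)$, conditioned on its out-degrees minus in-degrees.

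Condition also on all entries of $N'$ except $s'_+=N'(x,y)$ and $s'_-=N'(y,x)$. Then $s'_+-s'_-$ is fixed. Increasing both entries by one multiplies the probability by
\begin{equation}\label{eq:ratio}
\frac{J^2}{(s'_++1)(s'_-+1)}\ge\frac{4J^2}{(s'_++s'_-+2)^2}.
\end{equation}
If $s'_++s'_-\le2(1-\eps)J$, each of the next $\lfloor\eps J/2\rfloor$ ratios is at least $(1-\eps/2)^{-2}$. Since $s\ge s'_++s'_-$, this proves the second bound.

The left side of \eqref{eq:ratio} also gives $\E_u[s'_+s'_-]=J^2$. The tree $T$ uses at most one of the two edges, so
\[
\E_u[s_+s_-]\le J^2+\E_us.
\]

Next, cut $\omega$ at its visits to $x$. By symmetry of $J$, reversing any of the excursions from $x$ preserves the weight \eqref{eq:pathweight}. Each excursion contributes $0$ or $\pm1$ to $s_+-s_-$, and reversal changes the sign. At most $s$ excursions contribute. The initial and final pieces of $\omega$ together contribute at most $1$ in absolute value. Hence
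\[
|\E_u(s_+-s_-)|\le1,\qquad \E_u(s_+-s_-)^2\le\E_us+1.
\]
It follows that
\[
(\E_us)^2\le4\E_u[s_+s_-]+\E_u(s_+-s_-)^2\le4J^2+5\E_us+1.
\]
So $\E_us\le2J+6$, and $\E_us_+\le J+4$.

Finally, $\E_u|s-2J|\le6+2\E_u(2J-s)^+$ and $\E_u|s_+-s_-|\le\sqrt{2J+7}$. Together with the second bound, applied with a smaller $\eps$, these give the third.
\end{proof}

\subsection{Prescribed profiles: bounded jumps}

It remains to prove Theorem~\ref{thm:prescribed} under (b) and (c). Let $E$ be the set of pairs $e=(x,y)\in V_n^2$ with $p(y-x)>0$. Then $|E|=O(n)$ and $cn\le J_e\le Cn$ on $E$. We write $\nabla_e\varphi=\varphi(y)-\varphi(x)$.

\medskip\noindent\emph{Step 1: balancing $J$.}
Let $\varphi$ minimize $\Psi(\varphi)=\sum_eJ_e\exp(\nabla_e\varphi)$. A minimizer exists by (G). The array $J^*_e=J_e\exp(\nabla_e\varphi)$ is balanced, by the first-order conditions. Replacing $J$ by $J^*$ does not change the law \eqref{eq:law}, because $\sum_eN_e\nabla_e\varphi=0$ for balanced $N$. We claim that
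\begin{equation}\label{eq:balance}
cn\le J_e^*\le Cn,\qquad \sum_e|J^*_e-J_e|=o(n^2).
\end{equation}

Let $m=\max_e\nabla_e\varphi\ge0$ be attained at an edge with tail $x_0$. By (G), $|\varphi(x+1)-\varphi(x)|\le Cm$. Put $\chi(x)=\exp(-\eps|x-x_0|)$, and define $\psi$ by
\[
\psi(x+1)-\psi(x)=\chi(x)\big(\varphi(x+1)-\varphi(x)\big).
\]
Edges have bounded length. So, for a small fixed $\eps$, every edge $e$ with tail $x$ satisfies $\nabla_e\psi\ge\chi(x)(\nabla_e\varphi-m/2)$. Moreover, $\exp(t)(t-m/2)\ge-\exp(m/2)$ for all real $t$. Treating the maximal edge separately, we obtain
\[
0=\sum_eJ^*_e\nabla_e\psi\ge cn\,m\exp(m)-Cn\exp(m/2)\sum_x\chi(x).
\]
Hence $m\le C$, which proves the first part of \eqref{eq:balance}.

Next, $\Psi(\varphi)\le\Psi(0)$ gives
\[
\sum_eJ_e\big(\exp(\nabla_e\varphi)-1-\nabla_e\varphi\big)\le-\sum_eJ_e\nabla_e\varphi.
\]
Expand the right side in the bounded increments $\varphi(x+1)-\varphi(x)$. Each coefficient is $O(n)$. Uniformly on compact parts of the bulk, it equals $-n\ell(x/n)\sum_zzp(z)+o(n)=o(n)$. So the right side is $o(n^2)$. It follows that $\sum_e(\nabla_e\varphi)^2=o(n)$, which gives the second part of \eqref{eq:balance}.

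\medskip\noindent\emph{Step 2: an entropy bound.}
Put $H_\lambda(t)=t\log(t/\lambda)-t+\lambda$ and $\cH(N)=\sum_eH_{J^*_e}(N_e)$. By Stirling's formula, the Poisson probabilities satisfy
\[
P_\lambda(t)\asymp(t+1)^{-1/2}\exp(-H_\lambda(t))
\]
uniformly in $\lambda>0$ and in integers $t\ge0$. Let $\lambda\ge4$, and let $t'$ be an integer with $|t'-(t+\lambda)/2|<1$. By convexity, $H_\lambda(t')\le\frac12H_\lambda(t)+\log(1+t/\lambda)+C$. Hence
\begin{equation}\label{eq:midpoint}
\frac{P_\lambda(t')}{P_\lambda(t)}\ge\frac{c\exp(H_\lambda(t)/2)}{(1+t/\lambda)\,(1+\lambda/(t+1))^{1/2}}\ge c\exp(H_\lambda(t)/4).
\end{equation}
For the last inequality, the denominator is bounded when $\lambda/2\le t\le2\lambda$, and otherwise $H_\lambda(t)\ge c(t+\lambda)$.

Let $N$ be a balanced integer array. By the integrality theorem for circulations \cite[Chapter 11]{Sch}, the balanced array $(N+J^*)/2$ can be rounded entrywise to a balanced integer array $N'$, with errors less than $1$. Fix one such rounding for each $N$. The map $N\mapsto N'$ is at most $4^{|E|}$-to-one. Since $N'\ge N/2$, we also have $F_{\{0\}}(N')\ge2^{-|V_n|}F_{\{0\}}(N)$.

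With \eqref{eq:midpoint}, this gives $\Pp(N)\exp(\cH(N)/4)\le C^n\,\Pp(N')$. Summing over $N$, we obtain $\E\exp(\cH/4)\le C^n$. So $\cH\le Cn$ with probability at least $1-\exp(-n)$.

On this event $\max_eN_e\le C_0n$ for a constant $C_0$. Consequently $H_{J_e^*}(N_e)\ge c(N_e-J_e^*)^2/n$ for all $e$, and $\sum_e|N_e-J^*_e|=O(n^{3/2})$. With \eqref{eq:balance}, this proves \eqref{eq:goal}.

\medskip\noindent\emph{Step 3: no edge is rarely used.}
By (G), each $e\in E$ lies on a simple directed cycle $\gamma$ of bounded length in $E$. Suppose that $\max_{e'}N_{e'}\le C_0n$ and $N_e\le\eps n$, and add $\lfloor\eps n\rfloor$ copies of $\gamma$ to $N$. This map is injective, preserves balance, and does not decrease $F_{\{0\}}$.

For large $n$, each added copy multiplies the product in \eqref{eq:law} by a factor
\[
\prod_{e'\in\gamma}\frac{J^*_{e'}}{N_{e'}+1}\ge\frac c\eps,
\]
where $N_{e'}$ denotes the current count. This factor exceeds $2$ for small $\eps$. So the event considered has probability at most $2^{-\lfloor\eps n\rfloor}$. A union bound over $e$ gives \eqref{eq:C2} with probability tending to one, and completes the proof of Theorem~\ref{thm:prescribed}.\qed

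\begin{thebibliography}{99}

\bibitem{AHS} E.~A\"id\'ekon, Y.~Hu and Z.~Shi. The stochastic Jacobi flow. \emph{Ann. Probab.} 54 (2026), 1126--1163.

\bibitem{Ald93} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem{Ald98} D.~Aldous. Brownian excursion conditioned on its local time. \emph{Electron. Commun. Probab.} 3 (1998), 79--90.

\bibitem{Bor} A.~N. Borodin. On the asymptotic behavior of local times of recurrent random walks with finite variance. \emph{Theory Probab. Appl.} 26 (1981), 758--772.

\bibitem{CKK} M.~B. Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B. Rao and A.~Sidford. Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations. In \emph{Proc. FOCS}, 2018.

\bibitem{Ding} J.~Ding. Asymptotics of cover times via Gaussian free fields: bounded-degree graphs and general trees. \emph{Ann. Probab.} 42 (2014), 464--496.

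\bibitem{Dre} A.~Dremaux. A one-parameter family of local-time conditioned processes: the generalized Brownian burglars. arXiv:2609.03968, 2026.

\bibitem{GL} A.~Gaudilli\`ere and C.~Landim. A Dirichlet principle for non reversible Markov chains and some recurrence theorems. \emph{Probab. Theory Related Fields} 158 (2014), 55--89.

\bibitem{KS} R.~Kyng and S.~Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. In \emph{Proc. FOCS}, 2016.

\bibitem{LeJ} Y.~Le~Jan. Markov loops, complex free field and Eulerian circuits. arXiv:1405.2879, 2014.

\bibitem{LWZ} X.~Li, C.~Wang and Y.~Zheng. From Cannings model to Brownian motion conditioned on local time profile. arXiv:2511.09517, 2025.

\bibitem{LZ} X.~Li and Y.~Zheng. Inverting Ray--Knight identities on trees. \emph{Electron. J. Probab.} 29 (2024).

\bibitem{LST19} T.~Lupu, C.~Sabot and P.~Tarr\`es. Inverting the coupling of the signed Gaussian free field with a loop-soup. \emph{Electron. J. Probab.} 24 (2019).

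\bibitem{LST21} T.~Lupu, C.~Sabot and P.~Tarr\`es. Inverting the Ray--Knight identity on the line. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{ST} C.~Sabot and P.~Tarr\`es. Inverting Ray--Knight identity. \emph{Probab. Theory Related Fields} 165 (2016), 559--580.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Sta} R.~P. Stanley. \emph{Enumerative Combinatorics}, Vol.~2. Cambridge University Press, 1999.

\bibitem{War} J.~Warren. On a result of David Aldous concerning the trees in a conditioned excursion. \emph{Electron. Commun. Probab.} 4 (1999), 25--29.

\bibitem{WY} J.~Warren and M.~Yor. The Brownian burglar: conditioning Brownian motion by its local time process. In \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686, 328--342. Springer, 1998.

\end{thebibliography}

\end{document}
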